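\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks,linktocpage=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sx}{\slashed{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
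\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Higher Berry classes of free fermions via gradations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Kapustin and Spodyneiko that, in every spatial dimension, the higher Berry class of a family of band insulators is the integral of the Chern character over the Brillouin zone.
We then drop translation invariance and charge conservation, and identify the class with the Chern or Pontryagin character of a family of gradations or mass terms on a finite-dimensional Clifford module.
In particular its periods on spheres are quantized.
For charge-conserving systems we obtain the same results for the higher Thouless pump.
\end{abstract}

\tableofcontents

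\section{Introduction}

In this paper, we compute the higher Berry class of an arbitrary gapped family of free fermions with finite-range couplings on $\Z^D$.
For translation-invariant systems the answer proves a conjecture of Kapustin and Spodyneiko \cite{KS1} for every $D$.
A general system has no Brillouin zone. There we show that the class is the character of a family of finite matrices, and we deduce that it is quantized.
Our tool is the description of $K$-theory by gradations and mass terms, with explicit character forms, due to Gomi and Yamashita \cite{GY}.

The {\it higher Berry curvature} of \cite{KS1} is a closed $(D+2)$-form $\Omega^{(D+2)}$ on the parameter space $X$ of a family of gapped lattice systems in dimension $D$.
It is obtained from the ordinary Berry curvature, which diverges with the volume, by solving a sequence of {\it descent equations}.
A parallel construction, starting from the charge density, gives a closed $D$-form called the {\it higher Thouless pump} \cite{KS2}.
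Both constructions make sense in the presence of interactions.
Kapustin and Sopenko \cite{KSo} gave an operator-algebraic version for spin systems, and Artymowicz, Kapustin and Sopenko \cite{AKS} proved quantization for invertible states of the Berry class when $D=1$ and of the Thouless class when $D=2$.
Solvable spin models in all dimensions were constructed in \cite{Wen}.

Translation-invariant free fermions have invariants of another kind, namely the characteristic classes of the Bloch bundle $E \to T^D\times X$ (see for example \cite{TK}).
Kapustin and Spodyneiko conjectured that the two kinds are related by
\begin{align}\label{eq_conj}
\frac{1}{2\pi}\big[\Omega^{(D+2)}\big] = \int_{T^D} \ch_{2D+2}(E) \in H^{D+2}(X;\R),
\end{align}
where $\ch_k$ denotes the component of cohomological degree $k$.
They proved this for $D=1$, and they obtained the analogous formula for the Thouless pump for $D=2$ \cite{KS2}.
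They also gave a physical argument for the quantization of the periods of $\Omega^{(D+2)}$ on spheres.
The conjecture is restated in the recent work of Singam, Jones and Prakash \cite{SJP}, who construct lattice models realizing its right hand side; see also \cite{HS} for the relation with second Chern numbers.
To our knowledge, \eqref{eq_conj} has been known only for $D=1$.

In \cite{GY}, following Karoubi \cite{Karoubi}, a $K$-theory class is represented by an invertible self-adjoint operator $h$ anticommuting with a set of Clifford generators, called a {\it gradation}.
Its character is obtained by transgressing the superconnection $d+th$, in the sense of Quillen \cite{Quillen}, from $t=0$ to $t=\infty$.
If $h^2=1$, the resulting forms are multiples of the traces of $h(dh)^k$.
We use this idea twice.

The first use is in Section \ref{sec_descent}.
Let $h$ be the sign of the one-particle Hamiltonian, and $\chi_p$ the projection onto the site $p$.
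We attach an odd variable $\theta^p$ to each site and replace $d$ by $\nabla = d+[\Theta,\cdot\,]$, where $\Theta=\sum_p\theta^p\chi_p$.
It turns out that the character densities
\begin{align*}
\Tr\big(\Theta\, h\,(\nabla h)^{2m}\big),\qquad m=0,1,2,\dots,
\end{align*}
solve the descent equations, each step raising $m$ by one.
In Section \ref{sec_local} we show that all local solutions of these equations define the same class.
Together these facts prove \eqref{eq_conj} and its Thouless analogue (Theorem \ref{thm_periodic}).

The second use is in Section \ref{sec_general}, where no translation invariance is assumed.
From the restriction of the Hamiltonian to one finite ball we build a gradation, and hence a class $\xi\in K^D(X)$.
We prove that
\begin{align*}
\frac{1}{2\pi}\big[\Omega^{(D+2)}\big]=\pm\ch_{D+2}(\xi),
\end{align*}
and that the Thouless class is $\pm\ch_D(\xi)$ (Theorem \ref{thm_general}).
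This determines exactly which classes occur (Corollary \ref{cor_range}).
In Section \ref{sec_real} we treat Majorana fermions. The gradation becomes a real mass term, the class lies in $KO^{D-2}(X)$, and the Chern character is replaced by one half of the Pontryagin character.
In both cases the periods of $\Omega^{(D+2)}$ on spheres and tori lie in $2\pi\Z$.
The longer computations are collected in Section \ref{sec_proofs}.

Several other ingredients are borrowed.
The use of chains on the lattice goes back to Kitaev \cite{Kitaev}, and the use of commutators with positions in place of momentum derivatives to the theory of noncommutative Chern numbers \cite{BES,PLB}.
Our uniqueness argument is a lattice version of the acyclicity theorem of Takens \cite{Takens}.
The finite gradation is the {\it spectral localizer} of Loring and Schulz-Baldes \cite{LS}, and its skew-adjoint form appears in \cite{DS}; those papers compute the numerical invariants of a single system.
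The limit which evaluates its character form is modelled on Getzler's rescaling \cite{Getzler}.

\subsection{The physical motivations}
\subsubsection{The Berry curvature of a Fermi sea}\label{subsubsec_fock}
Let $H$ be an invertible Hermitian matrix, and $P$ its negative spectral projection.
The Hamiltonian $\sum H_{\alpha\beta}\psi_\alpha^*\psi_\beta$ on the Fock space has a unique ground state, which spans the determinant line of the image of $P$.
Its Berry curvature is therefore
\begin{align}\label{eq_berry}
\Omega = i\Tr(P\,dP\,dP).
\end{align}
On an infinite lattice, \eqref{eq_berry} is still finite when evaluated on variations of finitely many couplings.
It diverges on the variations that occur in a family, which change all couplings at once.
The descent equations extract a finite invariant from this situation, at the price of raising the degree by $D$.

\subsubsection{Further perspectives--interacting systems}
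The right hand side of \eqref{eq_conj} is defined through one-particle data, while the left hand side is designed to remain meaningful, and deformation invariant, when interactions are turned on.
The equality thus identifies two components of the band-theoretic class with many-body invariants.
We prove nothing about interacting systems here. In particular, the quantization for general invertible states is not addressed.

\section{Preliminaries}
\subsection{Notations}
\begin{itemize}
\item The spatial dimension is $D\ge1$. The parameter space $X$ is a compact smooth manifold. The part of degree $k$ of a form $\alpha$ is written $\alpha_{[k]}$.
\item We put $\cH=\ell^2(\Z^D)\otimes\C^N$. The projection onto the site $p$ is $\chi_p$, and $a(p,q)$ denotes the $N\times N$ blocks of an operator $a$.
\item Functions on $\Z^D$ act by multiplication. The coordinate functions are $x_1,\dots,x_D$.
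\item We write $\alpha\doteq\beta$ if the two sides agree up to a power of $i$ which depends only on $D$ and on the degree of the forms.
\item The letter $C$ stands for a constant which may change from line to line.
\end{itemize}

\subsection{Gapped families}
Fix a range $R$.
Choose a basis, made of real and of purely imaginary matrices, for the real vector space of self-adjoint operators on $\cH$ supported in the ball of radius $R$ around $0$.
Translating it to every site gives a collection $\{e_a\}$.
Each index $a$ thus sits at a site, and in expressions such as $\diam(p,q,a)$ it stands for that site.
For a bounded real sequence of {\it couplings} $\lambda=(\lambda^a)$ we put
\begin{align*}
H_q=\sum_{a\text{ at }q}\lambda^ae_a,\qquad H=\sum_qH_q,\qquad \partial_a=\partial/\partial\lambda^a .
\end{align*}

\begin{defn}[Gapped families]
Let $\cU\subset\ell^\infty$ be the open set of couplings for which $H$ is invertible.
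On $\cU$ we put $h=\sgn(H)$ and $P=(1-h)/2$.
A {\it gapped family} is a smooth map $X\to\cU$.
\end{defn}

\begin{lem}\label{lem_decay}
The operator $h$ depends smoothly on $\lambda\in\cU$. For all $l,\nu\ge0$ we have, locally uniformly on $\cU$,
\begin{align*}
\|(\partial_{a_1}\cdots\partial_{a_l}h)(p,q)\|\le C\,\big(1+\diam(p,q,a_1,\dots,a_l)\big)^{-\nu}.
\end{align*}
The same holds for $G=(z-H)^{-1}$, for $z$ in a compact set disjoint from the spectrum.
\end{lem}
\begin{proof}
The map $t\mapsto e^{it\cdot x}He^{-it\cdot x}$ is norm-smooth on $\R^D$, hence so is the corresponding map for $G$.
Thus all iterated commutators of $G$ with the $x_j$ are bounded, which is the estimate for $l=0$.
The case $l>0$ follows from $\partial_aG=Ge_aG$.
Finally $h$ is a contour integral of $\sgn(\mathrm{Re}\,z)\,G$.
\end{proof}

Consider a product of the operators in Lemma \ref{lem_decay}, of $\chi_p$'s and of $e_a$'s, in which at least one index $p$ or $a$ occurs.
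By the lemma it is of trace class, and its trace decays faster than any power of the diameter of the indices.
We use this without further mention.

\subsection{Gradations and their character forms}
Let $S$ be a finite-dimensional Hermitian space with $D$ anticommuting self-adjoint involutions $\beta_1,\dots,\beta_D$.
An endomorphism is {\it even} if it commutes with all $\beta_j$, and {\it odd} if it anticommutes with all of them.
Odd endomorphisms are taken to anticommute with $1$-forms.
A {\it gradation} is an invertible self-adjoint odd endomorphism.
Two smooth families of gradations over $X$ define a class $[S,L_0,L_1]\in K^D(X)$.
This class is additive under direct sums, is invariant under homotopies, and vanishes if $L_0=L_1$ \cite{Karoubi}.

Let $u$ be a volume element, that is, $\beta_1\cdots\beta_D$ times a power of $i$ such that $u^2=1$. Put
\begin{align*}
\Tr_u(\,\cdot\,)=2^{-\lfloor D/2\rfloor}\Tr_S(u\,\cdot\,).
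\end{align*}

\begin{fact}[{\cite[Sections 3.2, 3.3 and 6.1]{GY}}]\label{fact_ch}
\leavevmode
\begin{enumerate}
\item For a smooth family $b$ of odd endomorphisms over a manifold with corners, the form $\Tr_u e^{-db-b^2}$ is closed.
On $[0,1]\times X$, the part of it which contains $dt$ is $-dt\wedge\Tr_u(\dot b\,e^{-d_Xb-b^2})$.
\item For a smooth family $L$ of gradations and $k\equiv D \pmod 2$, put
\begin{align*}
\Ch_k(L)=c_k\int_0^\infty\Tr_u\big(L\,e^{-t\,dL-t^2L^2}\big)_{[k]}\,dt .
\end{align*}
Here $c_k$ is a universal constant, with $c_k\doteq\pi^{-1/2}(2\pi)^{-k/2}$ for even $k$ and $c_k\doteq(2\pi)^{-(k+1)/2}$ for odd $k$.
This form is closed, and $\Ch_k(L_1)-\Ch_k(L_0)$ represents $\ch_k[S,L_0,L_1]$.
\end{enumerate}
\end{fact}

Now let $S$ be a real Euclidean space with $D$ anticommuting symmetric involutions.
A {\it mass term} is an invertible skew-symmetric odd endomorphism $M$.
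In this case $iM$ is a gradation on $S\otimes\C$.

\begin{fact}[{\cite[Section 5]{GY}}]\label{fact_ph}
Two smooth families of mass terms define a class $[S,M_0,M_1]\in KO^{D-2}(X)$.
For $k\equiv D-2\pmod 4$, the component $\ph_k$ of its Pontryagin character is represented by $\mathrm{Ph}_k(M_1)-\mathrm{Ph}_k(M_0)$, where
\begin{align*}
\mathrm{Ph}_k(M)\doteq|c_k|\int_0^\infty\Tr_u\big(M\,e^{t\,dM+t^2M^2}\big)_{[k]}\,dt\doteq\Ch_k(iM).
\end{align*}
\end{fact}

\section{The definition of the higher Berry class}\label{sec_local}
In this section we recall the construction of \cite{KS1,KS2}, and show that the resulting class does not depend on the solution of the descent equations, provided that the solution is local in the couplings.

\subsection{Local descents}
For each site $p$ let $\theta^p$ be an odd variable. These variables anticommute with one another and with the $d\lambda^a$.

\begin{defn}[$\cC^k_n$]\label{def_chain}
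Let $k\ge0$, $n\ge-1$ and $k+n\ge0$. The space $\cC^k_n$ of {\it local chains} consists of the formal sums
\begin{align*}
A=\sum A_{p_0\dots p_n;\,a_1\dots a_k}\;\theta^{p_0}\cdots\theta^{p_n}\,d\lambda^{a_1}\cdots d\lambda^{a_k}
\end{align*}
whose coefficients are smooth functions on $\cU$, antisymmetric in the $p$'s and in the $a$'s, with the following properties.
\begin{enumerate}
\item For all $l,\nu\ge0$, locally uniformly on $\cU$ and uniformly in the indices,
\[
|\partial_{b_1}\cdots\partial_{b_l}A_{p;a}|\le C\,(1+\diam(p,a,b))^{-\nu}.
\]
\item On each function $\partial_{b_1}\cdots\partial_{b_l}A_{p;a}$, the derivative in a direction $v\in\ell^\infty$ is given by $\sum_bv^b\partial_b$.
\end{enumerate}
\end{defn}

Let $\mathsf n_q$ be the operator which multiplies a monomial by the number of its factors $d\lambda^a$ with $a$ at $q$.
We have three odd derivations,
\begin{align*}
d=\sum_ad\lambda^a\,\partial_a,\qquad \partial=\sum_p\frac{\partial}{\partial\theta^p},\qquad \sK=\sum_q\theta^q\,\mathsf n_q .
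\end{align*}
They preserve locality, except that $\partial$ is not defined on $\cC^0_0$.
For $\partial$ this follows from the decay in the summed index. For $\sK$ it holds because the new index $q$ is the site of one of the $a_i$.
We have $d^2=\partial^2=d\partial+\partial d=0$.
Since $\partial\theta^q=1$ and $\partial$ commutes with $\mathsf n_q$, we also have
\begin{align}\label{eq_contraction}
\partial\sK+\sK\partial=\sum_q\mathsf n_q=k\qquad\text{on }\cC^k_n,\quad k\ge1.
\end{align}
Thus {\it every $\partial$-cycle of positive form degree is a $\partial$-boundary}.

Formula \eqref{eq_berry} defines a real element $\Omega\in\cC^2_{-1}$.
Since $dP$ anticommutes with $h$, odd powers of $dP$ are traceless. Hence $\Tr dP=0$ and $d\Omega=0$.

\begin{defn}[Local descents]
Let $r\in\{0,1\}$. A {\it local descent of level $r$} is a sequence $F_n\in\cC^{n+2r}_n$, $n\ge0$, such that
\begin{align}\label{eq_descent}
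dF_n=\partial F_{n+1},
\end{align}
with the initial condition $F_0=\sum_p\theta^p\Tr(\chi_pP)$ if $r=0$, and $\partial F_0=\Omega/2\pi$ if $r=1$.
\end{defn}

Real local descents exist. For $r=1$ put $F_0=\sK\Omega/4\pi$, and for both levels put
\begin{align}\label{eq_canonical}
F_{n+1}=\frac{1}{n+2r+1}\,\sK\,dF_n .
\end{align}
Indeed $\partial dF_0=0$, because $\Tr dP=0$ and $d\Omega=0$.
Inductively $\partial dF_n=-d\,dF_{n-1}=0$, and so \eqref{eq_descent} follows from \eqref{eq_contraction}.
We call this the {\it canonical descent}.

\begin{lem}\label{lem_resolvent}
Put $\Xi=\sum_q\theta^qdH_q$. The canonical descent of level $1$ is given by
\begin{align*}
2\pi F_n=\frac{-i}{(n+1)(n+2)}\sum_{j=0}^n(n+1-j)\oint\frac{dz}{2\pi i}\Tr\big(G\,dH\,(G\Xi)^j\,G^2\Xi\,(G\Xi)^{n-j}\big),
\end{align*}
where the contour encloses the negative spectrum of $H$.
\end{lem}

The proof is in Subsection \ref{subsec_proof_resolvent}.

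\begin{rem}
Up to signs depending on $n$, the components of $2\pi F_n$ are the forms $F^{(n+2)}_{p_0\dots p_n}$ of \cite{KS1}.
These are written there with the resolvent of the Hamiltonian on the Fock space and a contour around the ground state energy.
In finite volume the two expressions are equal.
Indeed, the proof of Lemma \ref{lem_resolvent} applies to any Hamiltonian which is linear in the couplings, the canonical descent depends only on the Berry curvature, and the Berry curvature on the Fock space is \eqref{eq_berry}.
In infinite volume the one-particle expression is the definition.
\end{rem}

\subsection{The classes \texorpdfstring{$\cB_r$}{B}}
Fix a gapped family.
An antisymmetric function $c(p_0,\dots,p_n)$ is a {\it localized cochain} if for each $\nu$ there are $C$ and $\nu'$ with
\[
|c(p_0,\dots,p_n)|\le C(1+\diam(p_0,\dots,p_n))^{\nu'}(1+|p_0|)^{-\nu}.
\]
For $A\in\cC^k_n$, define $\langle A,c\rangle\in\Omega^k(X)$ by replacing $\theta^{p_0}\cdots\theta^{p_n}$ with $c(p_0,\dots,p_n)$ and pulling back to $X$.
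The sum converges with all its derivatives.
With the usual coboundary $\delta$, we have
\begin{align}\label{eq_stokes}
\langle\partial A,c\rangle=\langle A,\delta c\rangle,\qquad \langle dA,c\rangle=(-1)^{n+1}d\langle A,c\rangle .
\end{align}

A {\it switch} is a map $f=(f_1,\dots,f_D)\colon\Z^D\to\R^D$ such that $f_j$ is a function of $x_j$ alone, and differs from the indicator of $\{x_j\ge0\}$ by a rapidly decreasing function of $x_j$. Put
\begin{align*}
c_f(p_0,\dots,p_D)=\frac1{D!}\det\big(f_j(p_i)-f_j(p_0)\big)_{1\le i,j\le D}.
\end{align*}
This is the antisymmetrized cup product $\delta f_1\cup\dots\cup\delta f_D$ used in \cite{KS1}.
It is the oriented volume of the simplex with vertices $f(p_i)$, so $\delta c_f=0$.
It is localized: if $|p_0|$ is large and the diameter is much smaller than $|p_0|$, then one column of the determinant is rapidly small.

\begin{prop}\label{prop_unique}
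For a local descent of level $r$, the form $\langle F_D,c_f\rangle$ is closed.
Its cohomology class depends neither on the descent nor on the switch.
\end{prop}
\begin{proof}
Closedness follows from $\langle dF_D,c_f\rangle=\langle F_{D+1},\delta c_f\rangle=0$.

Let $F'$ be another local descent. We construct $U_n$ with $U_0=0$ and
\[
F_n-F_n'=\partial U_{n+1}-dU_n .
\]
If $r=0$ we take $U_1=0$. If $r=1$, then $F_0-F_0'$ is a cycle of form degree two, and $U_1$ exists by \eqref{eq_contraction}.
Given the formula for $n$, we have
\[
\partial(F_{n+1}-F'_{n+1})=d\partial U_{n+1}=-\partial dU_{n+1}.
\]
So $F_{n+1}-F_{n+1}'+dU_{n+1}$ is a cycle of positive form degree, and $U_{n+2}$ exists.
By \eqref{eq_stokes}, the form $\langle F_D-F_D',c_f\rangle=-\langle dU_D,c_f\rangle$ is exact.

Next we change $f_j$ to $f_j+g$, where $g$ is a rapidly decreasing function of $x_j$.
Let $c'(p_1,\dots,p_D)$ be the integral of $y_j\,dy_1\cdots\widehat{dy_j}\cdots dy_D$ over the simplex in $\R^D$ with vertices $(f_1,\dots,g,\dots,f_D)(p_i)$, where $g$ occupies the $j$-th place.
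It is the mean of the $g(p_i)$ times a determinant in the other $f_l$, and is therefore localized.
By Stokes' theorem, $c_f$ changes by $\pm\delta c'$.
Finally $\langle F_D,\delta c'\rangle=\langle dF_{D-1},c'\rangle$ is exact.
\end{proof}

\begin{defn}[$\cB_r$]
We denote the class in Proposition \ref{prop_unique} by
\[
\cB_r\in H^{D+2r}(X;\R).
\]
The {\it higher Berry class} is $[\Omega^{(D+2)}]=2\pi\cB_1$, and the {\it higher Thouless class} is $\cB_0$.
\end{defn}

Other sign conventions in \eqref{eq_descent} change $\cB_r$ by a sign which depends only on $D$ and $r$.

\section{The descent associated to a gradation}\label{sec_descent}
\subsection{The character densities}
We work with formal sums in the $\theta^p$ and $d\lambda^a$ whose coefficients are operators on $\cH$.
Operators commute with these variables, and brackets are graded.
Put
\begin{align*}
\Theta=\sum_p\theta^p\chi_p,\qquad \nabla=d+[\Theta,\cdot\,],\qquad \eta=\nabla h=dh+[\Theta,h].
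\end{align*}
The $\chi_p$ commute with one another, so $\Theta^2=0$. It follows that $\nabla\Theta=0$, $\nabla^2=0$ and $\nabla\eta=0$.
From $h^2=1$ we get $h\eta=-\eta h$.

\begin{defn}[$T_{m,n}$]
For $m\ge0$ we put $T_m=\Tr(\Theta\,h\,\eta^{2m})$.
Its component of degree $n+1$ in $\theta$ is denoted by $T_{m,n}$.
\end{defn}

By Lemma \ref{lem_decay} we have $T_{m,n}\in\cC^{2m-n}_n$.
The following identity is the main point of the paper.

\begin{prop}\label{prop_identity}
We have $\partial T_m=\Tr(h\eta^{2m})$ for $m\ge1$. For all $m,n\ge0$ we have
\begin{align*}
dT_{m,n}=\frac{n+1}{4(m+1)}\,\partial T_{m+1,n+1}.
\end{align*}
\end{prop}
\begin{proof}
We have $\partial\Theta=\sum_p\chi_p=1$ and $\partial\eta=[1,h]=0$.
For $m\ge1$ these sums over $p$ can be taken inside the trace, because each term contains another factor of trace class.
This gives the first assertion.

The trace vanishes on $[\Theta,\cdot\,]$, so
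\[
dT_m=\Tr\nabla(\Theta h\eta^{2m})=-\Tr(\Theta\,\eta^{2m+1}).
\]
We have $h\eta^{2m+1}h=-\eta^{2m+1}$ and $h\Theta h-\Theta=h[\Theta,h]$. Hence
\begin{align}\label{eq_dT}
dT_m=-\tfrac12\Tr\big((\Theta-h\Theta h)\,\eta^{2m+1}\big)=\tfrac12\Tr\big(h[\Theta,h]\,\eta^{2m+1}\big).
\end{align}
Let $\deg_\theta$ be the derivation which multiplies a monomial by its degree in $\theta$. Then $\deg_\theta\eta=[\Theta,h]$, and
\begin{align*}
\deg_\theta\Tr(h\eta^{2m+2})=\sum_{j=0}^{2m+1}\Tr\big(h\,\eta^j\,[\Theta,h]\,\eta^{2m+1-j}\big).
\end{align*}
Moving $\eta^j$ to the left of $h$ produces the sign $(-1)^j$.
Moving it cyclically to the end produces $(-1)^{j(2m+2-j)}=(-1)^j$.
So all $2m+2$ terms are equal to $\Tr(h[\Theta,h]\eta^{2m+1})$.
Comparing with \eqref{eq_dT}, we obtain
\[
4(m+1)\,dT_m=\deg_\theta\,\partial T_{m+1}.
\]
The component of degree $n+1$ in $\theta$ is the second assertion.
\end{proof}

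\begin{cor}\label{cor_explicit}
The chains
\begin{align*}
F_n=-\frac12\Big(\frac{i}{2\pi}\Big)^r\frac{n!}{4^{n+r}\,(n+r)!}\;T_{n+r,\,n}
\end{align*}
form a local descent of level $r$, after adding the constant $\frac N2\sum_p\theta^p$ to $F_0$ when $r=0$.
\end{cor}
\begin{proof}
Equation \eqref{eq_descent} is Proposition \ref{prop_identity}.
The initial conditions follow from $P=(1-h)/2$, together with $\Tr(dh\,dh)=0$ when $r=1$.
\end{proof}

\subsection{The local formula}
From now on we fix a gapped family and $r\in\{0,1\}$, and we put
\begin{align}\label{eq_constants}
m=D+r,\qquad k=D+2r,\qquad \sigma=-\frac12\Big(\frac i{2\pi}\Big)^r\frac1{4^m\,m!}.
\end{align}
Let $\vartheta^1,\dots,\vartheta^D$ be further odd variables.
For functions $g_1,\dots,g_D$ on $\Z^D$, let $W(g_1,\dots,g_D)$ be the coefficient of $\vartheta^1\cdots\vartheta^D$, written on the left, in
\begin{align*}
h\Big(dh+\sum_j\vartheta^j[g_j,h]\Big)^{2m}.
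\end{align*}
It is an operator-valued $k$-form on $X$.
It is multilinear and alternating in the $g_j$, and it vanishes if one of them is constant.
We define
\begin{align*}
\mu_p=\sigma\Tr\big(\chi_p\,W(x_1,\dots,x_D)\big)\in\Omega^k(X),\qquad
\varphi_\eps(p)=\pi^{-D/2}\eps^De^{-\eps^2|p|^2}.
\end{align*}
The forms $\mu_p$ are bounded uniformly in $p$, by Lemma \ref{lem_decay}.

\begin{prop}\label{prop_average}
For every smooth $k$-cycle $Z$ in $X$, we have
\begin{align*}
\int_Z\cB_r=\lim_{\eps\to0}\sum_p\varphi_\eps(p)\int_Z\mu_p .
\end{align*}
\end{prop}

This is obtained by pairing the descent of Corollary \ref{cor_explicit} with a slowly varying switch. The details are in Subsection \ref{subsec_proof_average}.

\subsection{The translation-invariant case}
Suppose that $H$ commutes with all translations, at every point of $X$.
We use the Fourier transform for which $x_j=i\partial/\partial k_j$ on $T^D=(\R/2\pi\Z)^D$.
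It turns $P$ into a smooth projection $T^D\times X\to M_N(\C)$, whose image is the {\it Bloch bundle} $E$.
Integration over $T^D$ acts on the coefficient of $dk_1\cdots dk_D$, written on the left.

\begin{thm}\label{thm_periodic}
For every $D\ge1$ and every translation-invariant gapped family, we have
\begin{align*}
\cB_1=\int_{T^D}\ch_{2D+2}(E),\qquad \cB_0=\int_{T^D}\ch_{2D}(E).
\end{align*}
In particular the conjecture \eqref{eq_conj} holds.
\end{thm}
\begin{proof}
The form $\mu_p=\mu$ does not depend on $p$, and $\sum_p\varphi_\eps(p)\to1$.
By Proposition \ref{prop_average}, $\cB_r$ and $\mu$ have the same periods.

On $T^D\times X$, the class $\ch_{2m}(E)$ is represented by
\begin{align*}
\frac1{m!}\Big(\frac i{2\pi}\Big)^m\tr\big(P(dP)^{2m}\big)=\sigma\Big(\frac i{2\pi}\Big)^D\tr\big(h(dh)^{2m}\big),
\end{align*}
where we used $\tr(dh)^{2m}=0$.
We have $\partial h/\partial k_j=-i[x_j,h]$. So the coefficient of $dk_1\cdots dk_D$ in $h(dh)^{2m}$ is $(-i)^DW(x_1,\dots,x_D)$.
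For a translation-invariant operator $a$ we have $\int_{T^D}\tr a\,dk=(2\pi)^D\Tr(\chi_pa)$.
Since $(i/2\pi)^D(-i)^D(2\pi)^D=1$, the integral of the above form over $T^D$ is exactly $\mu$.
\end{proof}

\section{The general case in terms of finite gradations}\label{sec_general}
\subsection{The class \texorpdfstring{$\xi$}{xi}}
Let $\Lambda$ be the exterior algebra of $\C^D$, with exterior and interior multiplications $\varepsilon_j$ and $\iota_j$. The operators
\begin{align*}
\beta_j=\varepsilon_j+\iota_j,\qquad \gamma_j=i(\varepsilon_j-\iota_j),\qquad \Gamma=(-1)^{\deg}
\end{align*}
are $2D+1$ anticommuting self-adjoint involutions.
We use the $\beta_j$ as the Clifford generators, so that the $\gamma_j$ and $\Gamma$ are odd.
On $\cH\otimes\Lambda$ we put $\sx=\sum_jx_j\gamma_j$. Then $\sx^2=|x|^2$.

Let $\Pi_\rho$ be the indicator of the ball $\{|p|\le\rho\}$, and put $S_\rho=\Pi_\rho\cH\otimes\Lambda$.
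For a self-adjoint operator $H$ on $\cH$, its spectral localizer is
\begin{align*}
L_{\kappa,\rho}(H)=\Pi_\rho H\Pi_\rho\,\Gamma+\kappa\sx\qquad\text{on }S_\rho .
\end{align*}
Suppose that $g\le|H|\le J$ and $\|[\sx,H]\|\le J'$, with positive constants $g$, $J$, $J'$.
We call $(\kappa,\rho)$ {\it admissible} if
\begin{align*}
0<\kappa\le g^2/(4J'),\qquad \rho\ge8J/\kappa .
\end{align*}
The next lemma is a variant of an estimate in \cite{LS}. It is proved in Subsection \ref{subsec_proof_gap}.

\begin{lem}\label{lem_gap}
Let $(\kappa,\rho)$ be admissible, and let $\rho'\ge\rho$.
Let $w\colon\Z^D\to[0,1]$ satisfy $\Pi_\rho\le w\le\Pi_{\rho'}$. Then on $S_{\rho'}$ we have
\begin{align*}
(wHw\,\Gamma+\kappa\sx)^2\ge\tfrac12g^2+\tfrac12\kappa^2|x|^2 .
\end{align*}
In particular $L_{\kappa,\rho}(H)$ is a gradation.
\end{lem}

\begin{defn}[$\xi(H)$]
For a gapped family, choose $(\kappa,\rho)$ admissible at all points of $X$, and put
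\begin{align*}
\xi(H)=[S_\rho,\,L_{\kappa,\rho}(1),\,L_{\kappa,\rho}(H)]\in K^D(X).
\end{align*}
\end{defn}

The same definition applies to any smooth family of operators with uniform constants $g$, $J$, $J'$.

\begin{lem}\label{lem_xi}
The class $\xi(H)$ does not depend on $(\kappa,\rho)$, and $\xi(H)=\xi(h)$.
\end{lem}
\begin{proof}
For $\rho'\ge\rho$, take $w=\Pi_\rho+t(\Pi_{\rho'}-\Pi_\rho)$ in Lemma \ref{lem_gap}.
This is a homotopy of gradations from $L_{\kappa,\rho}(H)\oplus\kappa\sx$ to $L_{\kappa,\rho'}(H)$.
The same homotopy for $1$ in place of $H$ has square $w^4+\kappa^2|x|^2>0$, and it splits off the same summand $\kappa\sx$.
So we may enlarge $\rho$.
Once $\rho$ is large, any two values of $\kappa$ are joined by the linear homotopy.
Finally, the operators $(1-t)H+th$ have uniform constants, by Lemma \ref{lem_decay}.
\end{proof}

\subsection{The character of \texorpdfstring{$\xi$}{xi}}

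\begin{thm}\label{thm_general}
For every $D\ge1$ and every gapped family, we have
\begin{align*}
\cB_1=\pm\ch_{D+2}\xi(H),\qquad \cB_0=\pm\ch_D\xi(H),
\end{align*}
with signs that depend only on $D$.
\end{thm}

The proof is in Subsection \ref{subsec_proof_general}.
It evaluates the form in Fact \ref{fact_ch} in a limit where the $\gamma_j$ behave like the variables $\vartheta^j$.
Note that the theorem computes both classes exactly from the restriction of $H$ to one ball of admissible radius.

\begin{cor}\label{cor_range}
Let $r\in\{0,1\}$.
\begin{enumerate}
\item As $N$, $R$ and the gapped family vary, the classes $\cB_r$ form exactly the subgroup $\ch_{D+2r}(K^D(X))$ of $H^{D+2r}(X;\R)$.
\item Let $Z$ be a closed stably parallelizable manifold of dimension $D+2r$, such as a sphere or a torus. For every smooth map $Z\to X$, we have $\int_Z\cB_r\in\Z$. For $X=Z=S^{D+2r}$, every integer occurs.
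\end{enumerate}
\end{cor}
\begin{proof}
One inclusion in (1) is Theorem \ref{thm_general}.
For the other, identify $K^D(X)$ with $K^0(S^D\times X,\pt\times X)$, and pull a given class back by a map $T^D\to S^D$ of degree one.
After adding a trivial bundle, it is the image of a smooth projection $P_0$ on $T^D\times X$.
A Fej\'er mean of $1-2P_0$ of high order in the variables of $T^D$ is a translation-invariant gapped family.
Its Bloch bundle is isomorphic to the image of $P_0$, and Theorem \ref{thm_periodic} applies.

For (2), a stable framing defines a pushforward $K^D(Z)\to K^{-2r}(\pt)\simeq\Z$.
Since the Todd class is trivial, it is given by $\int_Z\ch$.
For a sphere it is surjective, so the last assertion follows from (1).
\end{proof}

The assumption on $Z$ is needed. For $D=2$ and $X=\C P^2$, part (1) applied to the hyperplane bundle gives a family with $\int_X\cB_1=1/2$.

\section{The real case: Majorana fermions}\label{sec_real}
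Let $N$ be even. A {\it Majorana family} is a gapped family in which every $H_q$ is purely imaginary.
It describes the Hamiltonian $\frac14\sum H_{\alpha\beta}c_\alpha c_\beta$, where the $c_\alpha$ are anticommuting self-adjoint involutions. No charge need be conserved.

Take a second copy $c'_\alpha$ and put $\psi_\alpha=(c_\alpha+ic_\alpha')/2$.
The sum of the two Hamiltonians is then the Hamiltonian of Subsubsection \ref{subsubsec_fock}.
Hence the Berry curvature of a single copy is $\Omega/2$.
The operations $d$, $\partial$ and $\sK$ commute with the restriction to imaginary couplings.
So the higher Berry class of a Majorana family is
\[
2\pi\cB^{\mathrm{Maj}},\qquad\text{where }\cB^{\mathrm{Maj}}=\tfrac12\cB_1 .
\]

The operator
\begin{align*}
M(H)=-iL_{\kappa,\rho}(H)=\Pi_\rho(-iH)\Pi_\rho\,\Gamma+\kappa\sum_jx_j(\varepsilon_j-\iota_j)
\end{align*}
is real and skew-symmetric, and the $\beta_j$ are real.
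Thus, for admissible $(\kappa,\rho)$, it is a mass term on the real form of $S_\rho$.
Fix a purely imaginary Hermitian involution $H_0$ of $\C^N$, acting on every site. We define
\begin{align*}
\xi_\R(H)=[S_\rho,\,M(H_0),\,M(H)]\in KO^{D-2}(X).
\end{align*}
The homotopies in Lemma \ref{lem_xi} are real, so this class does not depend on $(\kappa,\rho)$.

\begin{thm}\label{thm_real}
For every Majorana family we have
\[
\cB^{\mathrm{Maj}}=\pm\tfrac12\ph_{D+2}\xi_\R(H).
\]
Its period on any closed stably parallelizable manifold of dimension $D+2$ mapping to $X$ is an integer.
\end{thm}
\begin{proof}
Constant families contribute nothing in positive degree.
So Facts \ref{fact_ch} and \ref{fact_ph} give $\ph_{D+2}\xi_\R(H)\doteq\ch_{D+2}\xi(H)$.
Both classes are real, so they agree up to sign, and Theorem \ref{thm_general} gives the formula.

A stable framing of $Z$ defines a pushforward $KO^{D-2}(Z)\to KO^{-4}(\pt)$ which commutes with the Pontryagin character.
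The generator of $KO^{-4}(\pt)$ complexifies to twice a generator of $K^{-4}(\pt)$.
Therefore $\int_Z\ph_{D+2}\xi_\R(H)$ is even.
\end{proof}

\section{The proofs}\label{sec_proofs}

\subsection{The proof of Lemma \ref{lem_resolvent}}\label{subsec_proof_resolvent}
We abbreviate $\oint\frac{dz}{2\pi i}$ to $\oint$.
For real $y,y'$ in the spectrum, $\oint(z-y)^{-1}(z-y')^{-2}$ equals $(y-y')^{-2}$ if $y<0<y'$, equals $-(y-y')^{-2}$ if $y'<0<y$, and vanishes otherwise.
Comparing with $dP=\oint G\,dH\,G$ by means of the spectral theorem, we get
\[
\Omega=\frac i2\oint\Tr(G\,dH\,G^2\,dH).
\]

Put $\Delta=d\sK+\sK d=\sum_q\theta^q\sum_{a\text{ at }q}d\lambda^a\partial_a$.
This is an even derivation which commutes with $d$.
From \eqref{eq_canonical} and $d\Omega=0$, induction gives
\[
2\pi F_n=\frac{1}{(n+2)!}\,\sK\Delta^n\Omega .
\]
We have $\Delta H=\sK(dH)=\Xi$ and $\Delta(dH)=\Delta\Xi=\sK\Xi=0$.
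Thus $e^\Delta G$ is the formal series $\widetilde G=\sum_jG(\Xi G)^j$, which is the resolvent of $H+\Xi$. It follows that
\begin{align*}
\sK e^\Delta\Omega
&=\frac i2\oint\Big(\Tr(\widetilde G\,\Xi\,\widetilde G^2\,dH)-\Tr(\widetilde G\,dH\,\widetilde G^2\,\Xi)\Big)\\
&=-i\oint\Tr(\widetilde G\,dH\,\widetilde G^2\,\Xi).
\end{align*}
The last step uses the cyclicity of the trace and $\oint\frac{d}{dz}\Tr(\widetilde G\,\Xi\,\widetilde G\,dH)=0$.

The terms with $n+1$ factors $\Xi$ add up to $\sK\Delta^n\Omega/n!$.
Among them, the word $G\,dH\,(G\Xi)^jG^2\Xi(G\Xi)^{n-j}$ occurs $n+1-j$ times, because the displayed factor $\Xi$ can be any of those which follow $G^2$.
This proves the lemma. \qed

\subsection{The proof of Proposition \ref{prop_average}}\label{subsec_proof_average}
Put
\[
\omega(p_0,\dots,p_D)=\sigma\Tr\big(\chi_{p_0}W(\chi_{p_1},\dots,\chi_{p_D})\big).
\]
This form decays faster than any power of $\ell=\diam(p_0,\dots,p_D)$.
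The component of $h\eta^{2m}$ of degree $D$ in $\theta$ is
\[
\frac1{D!}\sum\theta^{p_1}\cdots\theta^{p_D}\,W(\chi_{p_1},\dots,\chi_{p_D}).
\]
So the descent of Corollary \ref{cor_explicit} satisfies
\begin{align*}
\langle F_D,c_f\rangle=\sum_{p_0,\dots,p_D}\omega(p_0,\dots,p_D)\,c_f(p_0,\dots,p_D).
\end{align*}
Since $W$ is multilinear, alternating and zero on constants, we also have
\begin{align*}
\mu_{p_0}=\sum_{p_1,\dots,p_D}\omega(p_0,\dots,p_D)\,\frac1{D!}\det\big(x_j(p_i)-x_j(p_0)\big).
\end{align*}

Let $\Phi(y)=\pi^{-1/2}\int_{-\infty}^ye^{-t^2}dt$, and take the switch $f_j=\Phi(\eps x_j)$ with $0<\eps\le1$.
Write $y_j=\eps x_j(p_0)$.
Both $\Phi'(y)$ and $\Phi''(y)$ are $O((1+|y|)^{-2})$. Taylor's formula therefore gives
\begin{align*}
f_j(p_i)-f_j(p_0)=\eps\,\Phi'(y_j)\big(x_j(p_i)-x_j(p_0)\big)+O\big(\eps^2(1+\ell)^4(1+|y_j|)^{-2}\big),
\end{align*}
and the main term is $O(\eps\ell(1+|y_j|)^{-2})$.
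Since $\prod_j\eps\,\Phi'(y_j)=\varphi_\eps(p_0)$, we obtain
\begin{multline*}
c_f(p_0,\dots,p_D)=\frac{\varphi_\eps(p_0)}{D!}\det\big(x_j(p_i)-x_j(p_0)\big)\\
+O\Big(\eps^{D+1}(1+\ell)^{4D}\prod_j(1+|y_j|)^{-2}\Big).
\end{multline*}
The decay of $\omega$ absorbs the power of $1+\ell$, and $\sum_{p_0}\prod_j(1+|y_j|)^{-2}=O(\eps^{-D})$. Hence
\[
\langle F_D,c_f\rangle=\sum_p\varphi_\eps(p)\mu_p+O(\eps)
\]
uniformly on $X$.
By Proposition \ref{prop_unique}, the left hand side represents $\cB_r$ for every $\eps$. \qed

\subsection{The proof of Lemma \ref{lem_gap}}\label{subsec_proof_gap}
Let $\psi\in S_{\rho'}$ be a unit vector, and put $a=\kappa\|\sx\psi\|$ and $v=\|wHw\psi\|$.
We have $0\le1-w\le|x|/\rho$ and $H-wHw=(1-w)H+wH(1-w)$. Therefore
\begin{align*}
g-v\le\frac{\|\sx H\psi\|+J\|\sx\psi\|}{\rho}\le\frac{2J\|\sx\psi\|+J'}{\rho}\le\frac a4+\frac g{32},
\end{align*}
where the last step uses admissibility and $g\le J$.
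By the Cauchy--Schwarz inequality,
\[
v^2+\tfrac12a^2\ge\tfrac89\big(v+\tfrac a4\big)^2\ge\tfrac89\big(\tfrac{31}{32}\big)^2g^2\ge\tfrac34g^2 .
\]
On the other hand,
\begin{align}\label{eq_square}
(wHw\,\Gamma+\kappa\sx)^2=(wHw)^2+\kappa^2|x|^2+\kappa\,w[\sx,H]w\,\Gamma ,
\end{align}
and the last term has norm at most $\kappa J'\le g^2/4$.
So the expectation of \eqref{eq_square} in $\psi$ is at least $\frac12g^2+\frac12a^2$. \qed

\subsection{The proof of Theorem \ref{thm_general}}\label{subsec_proof_general}
We keep the notation \eqref{eq_constants}, and fix a smooth $k$-cycle $Z$ in $X$.
By Lemma \ref{lem_xi} we may replace $H$ by $h$, for which $g=J=1$.
Take $\eps>0$ small, $\kappa=\eps^2$, and $\rho\ge8/\kappa$. Write $\Pi=\Pi_\rho$ and put
\begin{align*}
h_\rho=\Pi h\Pi\,\Gamma,\qquad b_s=s\,h_\rho+\eps\sx,\qquad b=b_{1/\eps}=\eps^{-1}L_{\kappa,\rho}(h).
\end{align*}
The form $\Ch_k$ is unchanged by a positive rescaling of the gradation, and it vanishes on constant families because $k\ge1$.
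So $\Ch_k(b)$ represents $\ch_k\xi(H)$, for all such $\eps$ and $\rho$.
We will let first $\rho\to\infty$ and then $\eps\to0$.

\subsubsection*{Step 1: changing the path}
The form $\Ch_k(b)$ is an integral along the ray $tb$, $t\ge0$.
Consider the triangle with vertices $0$, $b_0$ and $b$.
By Fact \ref{fact_ch} (1) and Stokes' theorem, the integral along its boundary is exact on $X$.
The side from $0$ to $b_0=\eps\sx$ does not depend on the point of $X$, so it contributes nothing in degree $k$. Hence
\begin{align}\label{eq_split}
\int_Z\ch_k\xi(H)=c_k\int_Z(I+I'),
\end{align}
where
\begin{align*}
I=\int_0^{1/\eps}\Tr_u\big(h_\rho\,e^{-db_s-b_s^2}\big)_{[k]}\,ds,\qquad
I'=\int_1^\infty\Tr_u\big(b\,e^{-t\,db-t^2b^2}\big)_{[k]}\,dt .
\end{align*}

\subsubsection*{Step 2: the term $I'$}
Let $\Delta^n=\{t_i\ge0,\ t_0+\dots+t_n=1\}$, with the measure of total mass $1/n!$.
Put $Q=t^2b^2$. By Duhamel's formula, the integrand of $I'$ is
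\[
(-t)^k\int_{\Delta^k}\Tr_u\big(b\,e^{-t_0Q}\,db\,e^{-t_1Q}\cdots db\,e^{-t_kQ}\big).
\]
We have $\|db\|\le C/\eps$ and $|b|\,e^{-t_0Q}\le t^{-1}t_0^{-1/2}e^{-t_0Q/2}$.
H\"older's inequality for the Schatten norms with exponents $1/t_i$ therefore bounds the integrand by $C\,t^{k-1}\eps^{-k}\Tr e^{-Q/2}$.
Lemma \ref{lem_gap} gives $b^2\ge\frac12\eps^{-2}+\frac12\eps^2|x|^2$.
By the min-max principle, $\Tr e^{-Q/2}\le C\eps^{-D}e^{-t^2/(4\eps^2)}$ for $t\ge1$.
Consequently $I'=O(\eps)$, uniformly in $\rho$ and on $X$.

\subsubsection*{Step 3: the limit $\rho\to\infty$ in $I$}
Using $h^2=1$ and \eqref{eq_square}, we have on $S_\rho$
\[
db_s+b_s^2=s^2+\eps^2|x|^2+V_\rho,
\]
where
\begin{align*}
V_\rho=s\,\Pi Y\Pi\,\Gamma-s^2\,\Pi h(1-\Pi)h\Pi,\qquad Y=dh+\eps\sum_j\gamma_j[x_j,h].
\end{align*}
Duhamel's formula expresses $\Tr_u(h_\rho e^{-db_s-b_s^2})$ as $e^{-s^2}$ times
\begin{align}\label{eq_duhamel}
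\sum_{n\ge0}(-1)^n\int_{\Delta^n}\sum_{p_0,\dots,p_n}\Psi\,\Tr_u\big(h_\rho(p_n,p_0)V_\rho(p_0,p_1)\cdots V_\rho(p_{n-1},p_n)\big).
\end{align}
Here $\Psi=\exp(-\eps^2\sum_it_i|p_i|^2)$, and $\Tr_u$ is now taken on $\C^N\otimes\Lambda$.

Put $\ell=\sum_{i=1}^n|p_i-p_{i-1}|$.
The number $(\sum_it_i|p_i|^2)^{1/2}$ differs from $|p_n|$ by at most $\ell$.
So for $\eps\le1$, with $C$ depending only on $D$, we have
\begin{align}
\Psi&\le C\,(1+\ell)^{D+1}(1+\eps|p_n|)^{-D-1},\label{eq_psi1}\\
\big|\Psi-e^{-\eps^2|p_n|^2}\big|&\le C\eps\,(1+\ell)^{D+2}(1+\eps|p_n|)^{-D-1}.\label{eq_psi2}
\end{align}
The second bound follows from the mean value theorem.

Use a submultiplicative norm on the finite-dimensional algebra in which the blocks lie.
Suppose that $\|V_\rho(p,q)\|\le v(p-q)$, and put $\|v\|=\sum_q(1+|q|)^{D+2}v(q)$.
We have $1+\ell\le\prod_i(1+|p_i-p_{i-1}|)$ and $\sum_p(1+\eps|p|)^{-D-1}\le C\eps^{-D}$.
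Thus \eqref{eq_psi1} bounds the $n$-th term of \eqref{eq_duhamel}, with absolute values taken inside, by
\begin{align}\label{eq_nth}
C\eps^{-D}\|v\|^n/n!\,.
\end{align}
By Lemma \ref{lem_decay}, one function $v$ with $\|v\|<\infty$ serves for all $\rho$, all $s\le1/\eps$ and all points of $X$.
As $\rho\to\infty$, the blocks of $h_\rho$ and $V_\rho$ converge to those of $h\Gamma$ and $sY\Gamma$.
By dominated convergence, $\int_ZI$ tends to $\int_ZI_\infty$, where $I_\infty$ is given by the same formulas with $h\Gamma$ and $sY\Gamma$ in place of $h_\rho$ and $V_\rho$.

\subsubsection*{Step 4: the limit $\eps\to0$}
The operator $\Gamma$ is a power of $i$ times $\beta_1\cdots\beta_D\gamma_1\cdots\gamma_D$.
Every nonempty product of distinct $\beta_j$'s and $\gamma_j$'s is traceless on $\Lambda$.
Hence $\Tr_u$ vanishes on a word in $\gamma_1,\dots,\gamma_D,\Gamma$ unless each of these letters occurs an odd number of times. Moreover, on $\Lambda$,
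\[
\Tr_u(\gamma_1\cdots\gamma_D\Gamma)\doteq2^{\lceil D/2\rceil}.
\]

Expand each factor $Y$ in $I_\infty$.
A term of form degree $k$ with $n$ factors $Y$ contains $n-k$ of the $\gamma_j$, and carries the factor $\eps^{n-k}$.
It vanishes unless $n\ge k+D=2m$.
By \eqref{eq_nth}, the terms with $n>2m$ contribute at most
\[
C\eps^{D+1}\eps^{-D}\int_0^\infty e^{-s^2}e^{Cs}\,ds=O(\eps).
\]
In the terms with $n=2m$, by \eqref{eq_psi2}, replacing $\Psi$ with $e^{-\eps^2|p_n|^2}$ also costs $O(\eps)$.

In these terms each $\gamma_j$ occurs exactly once.
The $\gamma_j$ then only need to be anticommuted with one another and with $1$-forms, exactly like the $\vartheta^j$.
Also $\Gamma$ anticommutes with $Y$, so $(Y\Gamma)^{2m}=(-1)^mY^{2m}$.
Summing over $p_0,\dots,p_{n-1}$, we obtain
\begin{multline*}
I_\infty\doteq2^{\lceil D/2\rceil}\int_0^{1/\eps}\frac{s^{2m}e^{-s^2}}{(2m)!}\,ds\;\sum_p\eps^De^{-\eps^2|p|^2}\Tr\big(\chi_pW(x_1,\dots,x_D)\big)\\+O(\eps).
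\end{multline*}
The sum over $p$ is bounded uniformly in $\eps$, and
\[
\int_0^\infty\frac{s^{2m}e^{-s^2}}{(2m)!}\,ds=\frac{\sqrt\pi}{2\cdot4^m\,m!}=\sqrt\pi\,(2\pi)^r|\sigma| .
\]
Therefore
\begin{align*}
c_kI_\infty\doteq|c_k|\,2^{\lceil D/2\rceil}\pi^{(D+1)/2}(2\pi)^r\sum_p\varphi_\eps(p)\,\mu_p+O(\eps).
\end{align*}

The constant in front of the sum equals one. Indeed, recall that $k=D+2r$. For even $D$ and for odd $D$ it is, respectively,
\[
(2\pi)^{-k/2}(2\pi)^{D/2}(2\pi)^r=1,\qquad (2\pi)^{-(k+1)/2}(2\pi)^{(D+1)/2}(2\pi)^r=1 .
\]
Combining this with \eqref{eq_split}, Step 2 and Proposition \ref{prop_average}, we conclude that
\[
\int_Z\ch_k\xi(H)\doteq\int_Z\cB_r
\]
for every cycle $Z$.
Both classes are real, so they agree up to a sign depending only on $D$ and $r$.
This completes the proof of Theorem \ref{thm_general}. \qed

\end{document}
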